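\documentclass[11pt,reqno]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,vmargin={3.5cm,3.5cm},hmargin={2.5cm,2.5cm}]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\RR{\mathbb{R}}
\def\PP{\mathbb{P}}
\def\EE{\mathbb{E}}
\def\HH{\mathfrak{H}}
\def\cL{\mathcal{L}}
\def\cH{\mathcal{H}}
\def\bF{\mathbf{F}}
\def\bG{\mathbf{G}}
\def\bY{\mathbf{Y}}
\def\dc{d_{\mathrm{c}}}
\def\dtv{d_{\mathrm{TV}}}
\newcommand{\op}[1]{\lVert#1\rVert_{\mathrm{op}}}
\newcommand{\hs}[1]{\lVert#1\rVert_{\mathrm{H.S.}}}

\begin{document}
\title{Convex distance bounds on the Wiener space:\\ a short proof through total variation}
\author{Claude}
\date{Autonomous unpublished manuscript}
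\maketitle

\begin{abstract}
We give a short proof of the bound of Nourdin, Peccati and Yang (2020) on the convex distance between a vector of smooth Gaussian functionals and a non-degenerate normal vector. The proof compares the rates at which two explicit functionals decrease along the Ornstein-Uhlenbeck flow. It uses no Stein equation, no smoothing inequality, no recursion and no property of convex sets. It also gives a stronger conclusion: the bound holds in total variation, with a constant that does not depend on the dimension. As an illustration, we deduce a dimension-free multivariate fourth moment theorem in total variation.
\end{abstract}

\section{Introduction}

Let $\bF$ and $\bG$ be random vectors in $\RR^m$, $m\geq1$. The {\bf total variation distance} between their laws is
\begin{equation*}
\dtv(\bF,\bG):=\sup_{Q}\big|\PP(\bF\in Q)-\PP(\bG\in Q)\big|,
\end{equation*}
where $Q$ is an arbitrary Borel subset of $\RR^m$. Allowing only convex $Q$ gives the {\bf convex distance} $\dc(\bF,\bG)$. Thus $\dc\le\dtv$, and neither distance changes when the same invertible linear map is applied to both vectors.

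\smallskip

This note concerns the main result of Nourdin, Peccati and Yang \cite{NPY}. That result bounds $\dc(\bF,N_\Sigma)$ when the components of $\bF$ are Malliavin differentiable and $N_\Sigma$ is a centered Gaussian vector with invertible covariance matrix $\Sigma$. We show that it follows, in a stronger form, from a direct computation. Besides the duality formula and the chain rule of Malliavin calculus, the ingredients are Mehler's kernel, Gaussian integration by parts and Pinsker's inequality.

\smallskip

Section \ref{ss:mall} fixes the framework. Sections \ref{ss:convex} and \ref{ss:tv} review earlier bounds on the two distances. The main result is stated in Section \ref{ss:main} and applied in Section \ref{ss:app}.

\smallskip

\noindent{\it Notation.} We write $\gamma$ for the standard Gaussian measure on $\RR^m$. For a vector, a matrix or any other finite array, $|\cdot|$ is the square root of the sum of the squared entries. For matrices this is the Hilbert-Schmidt norm, also written $\hs{\cdot}$, while $\op{\cdot}$ is the operator norm.

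\subsection{Background on Malliavin calculus}\label{ss:mall}

We work with an {\bf isonormal Gaussian process} over a real separable Hilbert space $\HH$; see \cite{NP,Nualart}. Let $D$ be the {\bf Malliavin derivative}, with domain $\mathbb D^{1,2}$, and let the {\bf divergence} $\delta$ be its adjoint. Consider a vector $\bF=(F_1,\dots,F_m)$ such that
\begin{equation}\label{e:hyp}
F_i=\delta(u_i)\in\mathbb D^{1,2},\qquad u_i\in{\rm Dom}(\delta),\qquad i=1,\dots,m,
\end{equation}
and define the random matrix $M_F(i,j):=\langle DF_i,u_j\rangle_\HH$. Every centered vector with components in $\mathbb D^{1,2}$ has this form: take $u_i=-DL^{-1}F_i$, with $L^{-1}$ the pseudo-inverse of the Ornstein-Uhlenbeck generator. Duality and the chain rule give
\begin{equation}\label{e:ibp}
\EE[F_j\varphi(\bF)]=\EE\langle D\varphi(\bF),u_j\rangle_\HH=\sum_{i=1}^m\EE[M_F(i,j)\,\partial_i\varphi(\bF)]
\end{equation}
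for all $\varphi\in C^1(\RR^m)$ with bounded derivatives. The proof of the main result needs nothing else from Malliavin calculus.

\subsection{Earlier bounds on the convex distance}\label{ss:convex}

Under \eqref{e:hyp}, Theorem 1.2 of \cite{NPY} states that
\begin{equation}\label{e:NPY}
\dc(\bF,N_\Sigma)\le402\Big(\op{\Sigma^{-1}}^{3/2}+1\Big)m^{41/24}\sqrt{\EE\big[\hs{M_F-\Sigma}^2\big]}.
\end{equation}
The proof given there mollifies the indicator of a convex set, controls the error by a smoothing inequality, and solves Stein's equation for the mollified function. A uniform bound on the Hessian of the solution would cost a logarithmic factor. This loss is avoided by an estimate of Schulte and Yukich \cite[Proposition 2.3]{SY}, which bounds the mean square of the Hessian in terms of $\dc(\bF,N_\Sigma)$ itself and carries most of the difficulty. The resulting recursive inequality is then iterated.

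\smallskip

Among related results, see \cite{KP} for convex distance bounds for functionals of binomial processes, and \cite{FK} for bounds over rectangles with a logarithmic dependence on the dimension.

\subsection{Earlier bounds on the total variation distance}\label{ss:tv}

For $m=1$ and $\Sigma=1$, Stein's method gives $\dtv(F,N_1)\le2\,\EE|M_F-1|$; see \cite{NP}. That argument does not extend to $m\ge2$, where a bounded test function may produce a solution of Stein's equation with an unbounded Hessian.

\smallskip

The works closest to our method are those of Nourdin, Peccati and Swan \cite{NPS} and of Ledoux, Nourdin and Peccati \cite{LNP}. They run the {\bf Ornstein-Uhlenbeck flow} from the law of $\bF$ and write the relative entropy as the time integral of the Fisher information. When $\Sigma$ is the identity $I_m$, the Fisher information at time $t$ is at most
\begin{equation}\label{e:fisher}
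\frac{e^{-4t}}{1-e^{-2t}}\,\EE\big[\hs{M_F-I_m}^2\big],
\end{equation}
see \cite[Proposition 2.4]{LNP}. Since \eqref{e:fisher} is not integrable at $t=0$, the bounds derived from it need further assumptions on $\bF$ and contain a logarithmic factor. Austern and Mackey \cite{AM} study the Hellinger distance along the same flow. For vectors in Wiener chaoses of fixed orders, Herry, Malicet and Poly \cite{HMP} prove the much stronger convergence of the densities and of all their derivatives.

\subsection{Main result: a dimension-free bound}\label{ss:main}

\begin{theorem}\label{t:main}
Let $\bF$ satisfy \eqref{e:hyp}, and let $N_\Sigma$ be a centered Gaussian vector in $\RR^m$ whose covariance matrix $\Sigma$ is invertible. Then
\begin{equation*}
\dc(\bF,N_\Sigma)\le\dtv(\bF,N_\Sigma)\le2\sqrt2\,\op{\Sigma^{-1}}\sqrt{\EE\big[\hs{M_F-\Sigma}^2\big]}.
\end{equation*}
\end{theorem}

As $a\le a^{3/2}+1$ for all $a\ge0$, Theorem \ref{t:main} implies \eqref{e:NPY} for every $m$ and every $\Sigma$.

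\smallskip

The idea is as follows. Let $p$ be the density, relative to $\gamma$, of the normalized law along the flow. Relation \eqref{e:ibp} says that $\nabla p$ is the Gaussian divergence of a matrix field $B$. We show that
\begin{equation*}
\int\log\frac2{1+p}\,d\gamma\qquad\text{decreases at most four times as fast as}\qquad\int\frac{|B|^2}{(1+\sqrt p)^2}\,d\gamma .
\end{equation*}
The first functional controls the total variation distance and tends to zero at large times. The second is non-negative, and never exceeds the mean square of the normalized matrix $M_F-\Sigma$.

\begin{remark}
The interpolation, and the idea of carrying \eqref{e:ibp} along it, come from \cite{NPS,LNP}. The functional $\int|B|^2/p\,d\gamma$ is the squared Stein discrepancy whose decay is proved in \cite{LNP}. Our modification is to replace the denominator $p$ by a strictly concave function of $p$. This creates one more term in the dissipation, and it is the term needed in Step 3 below. Obtaining an inequality by following a well-chosen convex function along a heat flow is the {\bf Bellman function} method of harmonic analysis; see \cite{PV}, and \cite{DV} for the Gaussian setting.
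\end{remark}

\subsection{Applications}\label{ss:app}

Any estimate of $\EE[\hs{M_F-\Sigma}^2]$ now yields a rate in total variation. This applies to the estimates behind the Breuer-Major rates of \cite[Corollary 1.4]{NPY}. It also gives the following strengthening of the {\bf fourth moment theorem} in \cite[Corollary 1.3]{NPY}.

\begin{corollary}\label{c:fmt}
Let $F_1,\dots,F_m$ be multiple Wiener-It\^o integrals of orders $q_1,\dots,q_m\ge1$, and suppose that the covariance matrix $\Sigma$ of $\bF=(F_1,\dots,F_m)$ is invertible. Then
\begin{equation*}
\dtv(\bF,N_\Sigma)\le2\sqrt2\,\op{\Sigma^{-1}}\sqrt{\EE|\bF|^4-\EE|N_\Sigma|^4}.
\end{equation*}
\end{corollary}

Theorem \ref{t:main} and Corollary \ref{c:fmt} are proved in Sections \ref{pf:t} and \ref{pf:c}. Appendix \ref{s:app} justifies two routine integrations by parts.

\section{Proofs}

\subsection{Proof of Theorem \ref{t:main}}\label{pf:t}

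For functions $w=w_t(x)$ of $(t,x)\in(0,\infty)\times\RR^m$, the symbols $\partial_i$, $\nabla$ and $\Delta$ refer to the variable $x$. Put
\begin{equation*}
\partial_i^*:=x_i-\partial_i,\qquad \cL:=\Delta-x\cdot\nabla,\qquad \cH:=\cL-\partial_t .
\end{equation*}
These operators act entrywise on matrices. We use two standard facts, whose proofs are recalled in Appendix \ref{s:app}.

\begin{lemma}\label{l:ibp}
\begin{itemize}
\item[i)] For every smooth $v:\RR^m\to\RR^m$,
\begin{equation*}
\int\Big(\sum_i\partial_i^*v_i\Big)^2d\gamma\le\int\big(|v|^2+|\nabla v|^2\big)\,d\gamma .
\end{equation*}
\item[ii)] If $w$ is smooth, $\cH w\ge0$ and $\sup_{t>0}\int|w_t|\,d\gamma<\infty$, then for $0<s<T$,
\begin{equation*}
\int w_s\,d\gamma-\int w_T\,d\gamma=\int_s^T\!\!\int\cH w\,d\gamma\,dt .
\end{equation*}
\end{itemize}
\end{lemma}

\noindent\underline{\textit{Step 1 (interpolation)}}. Set
\begin{equation*}
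\bY:=\Sigma^{-1/2}\bF,\qquad A:=\Sigma^{-1/2}(M_F-\Sigma)\Sigma^{-1/2},\qquad S:=\sqrt{\EE[|A|^2]},
\end{equation*}
and let $N$ have law $\gamma$ and be independent of $\bY$. Since $|A|\le\op{\Sigma^{-1}}\hs{M_F-\Sigma}$, it suffices to prove that $\dtv(\bY,N)\le2\sqrt2\,S$, and we may assume that $S<\infty$. Multiplying $\bF$ and $(u_1,\dots,u_m)$ by $\Sigma^{-1/2}$ turns $M_F$ into $I_m+A$. Hence \eqref{e:ibp} becomes
\begin{equation}\label{e:stein}
\EE[Y_j\varphi(\bY)-\partial_j\varphi(\bY)]=\sum_i\EE[A_{ij}\,\partial_i\varphi(\bY)].
\end{equation}

For $t>0$ write $r=e^{-t}$. The density of $ry+\sqrt{1-r^2}\,N$ with respect to $\gamma(dx)$ is Mehler's kernel
\begin{equation*}
K_t(x,y)=(1-r^2)^{-m/2}\exp\Big(\frac{|x|^2}2-\frac{|x-ry|^2}{2(1-r^2)}\Big).
\end{equation*}
It is symmetric in $(x,y)$, solves $\cH K=0$ for each fixed $y$, and satisfies
\begin{equation}\label{e:mehler}
\partial_{x_j}K=r\,\frac{y_j-rx_j}{1-r^2}\,K=r\,(y_j-\partial_{y_j})K,\qquad\quad\partial_{y_i}K=r\,(x_i-\partial_{x_i})K .
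\end{equation}
Define
\begin{equation*}
p_t(x):=\EE[K_t(x,\bY)]>0,\qquad B_t(x):=e^{-2t}\,\EE[A\,K_t(x,\bY)].
\end{equation*}
Thus $p_t$ is the $\gamma$-density of $\bY_t:=r\bY+\sqrt{1-r^2}\,N$. The kernel and each of its derivatives are bounded in $y$, locally uniformly in $(t,x)$. We may therefore differentiate under the expectation: $p$ and $B$ are smooth, and
\begin{equation}\label{e:system}
\cH p=0,\qquad\cH B=2B,\qquad\partial_jp=\sum_i\partial_i^*B_{ij}.
\end{equation}
To obtain the third identity, use \eqref{e:mehler}, then \eqref{e:stein} with $\varphi=K_t(x,\cdot)$, then \eqref{e:mehler} again:
\begin{equation*}
\partial_jp=r\,\EE[Y_jK-\partial_{y_j}K]=r\sum_i\EE[A_{ij}\,\partial_{y_i}K]=r^2\sum_i\partial_i^*\,\EE[A_{ij}K].
\end{equation*}

\medskip
\noindent\underline{\textit{Step 2 (a weighted energy)}}. Let
\begin{equation*}
g:=(1+\sqrt p)^2,\qquad V:=B/g,\qquad W:=|B|^2/g .
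\end{equation*}
By the Cauchy-Schwarz inequality, $|B_t(x)|^2\le p_t(x)\,\EE[|A|^2K_t(x,\bY)]$. As $g\ge p$, this gives
\begin{equation}\label{e:size}
0\le\int W_t\,d\gamma\le S^2,\qquad t>0 .
\end{equation}
Because $\cH p=0$, we have $\cH\phi(p)=\phi''(p)|\nabla p|^2$ for every smooth $\phi$ on $(0,\infty)$. Together with $g\ge4\sqrt p$, this yields
\begin{equation}\label{e:concave}
-\cH g=\frac{|\nabla p|^2}{2p^{3/2}}\ge\frac{2|\nabla p|^2}{p\,g}=2\,|\nabla\log g|^2 .
\end{equation}
Next, the chain rule for the function $(B,g)\mapsto|B|^2/g$ and the equation $\cH B=2B$ give
\begin{align*}
\cH W&=2\sum_{i,j}V_{ij}\,\cH B_{ij}-|V|^2\,\cH g+\frac2g\sum_k|\partial_kB-V\partial_kg|^2\\
&=4g|V|^2-|V|^2\,\cH g+2g|\nabla V|^2 .
\end{align*}
From \eqref{e:concave} and $g\ge1$ we conclude that
\begin{equation}\label{e:dissip}
\cH W\ge2\big(|V|^2+|\nabla V|^2+|V|^2|\nabla\log g|^2\big).
\end{equation}

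\medskip
\noindent\underline{\textit{Step 3 (comparison with an entropy)}}. Substituting $B=gV$ in the third identity of \eqref{e:system}, we find
\begin{equation*}
\frac{\partial_jp}{g}=\sum_i\partial_i^*V_{ij}-\sum_iV_{ij}\,\partial_i\log g .
\end{equation*}
Square, sum over $j$ and integrate. Lemma \ref{l:ibp}\,i), applied to each column of $V$, and then \eqref{e:dissip} show that, at every time $t>0$,
\begin{equation}\label{e:key}
\int\frac{|\nabla p|^2}{g^2}\,d\gamma\le2\int\big(|V|^2+|\nabla V|^2\big)\,d\gamma+2\int|V|^2|\nabla\log g|^2\,d\gamma\le\int\cH W\,d\gamma .
\end{equation}
Now let $U:=\log\frac2{1+p}$. Then $|U|\le1+p$ and, since $g\le2(1+p)$,
\begin{equation*}
0\le\cH U=\frac{|\nabla p|^2}{(1+p)^2}\le4\,\frac{|\nabla p|^2}{g^2}.
\end{equation*}
Apply Lemma \ref{l:ibp}\,ii) to $U$ and to $W$. By \eqref{e:key} and \eqref{e:size}, for $0<s<T$,
\begin{equation}\label{e:compare}
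\int U_s\,d\gamma-\int U_T\,d\gamma\le4\Big(\int W_s\,d\gamma-\int W_T\,d\gamma\Big)\le4S^2 .
\end{equation}

\medskip
\noindent\underline{\textit{Step 4 (conclusion)}}. As $T\to\infty$, dominated convergence gives $p_T\to1$, and so $U_T\to0$, pointwise. Since $U_T\le\log2$, Fatou's lemma gives $\limsup_{T\to\infty}\int U_T\,d\gamma\le0$. Therefore $\int U_s\,d\gamma\le4S^2$, by \eqref{e:compare}.

Pinsker's inequality states that $2\,\dtv(\mu,\nu)^2\le\int\log\frac{d\mu}{d\nu}\,d\mu$ for probability measures $\mu\ll\nu$. Take $\mu=\gamma$ and $d\nu=\frac12(1+p_s)\,d\gamma$, so that $\dtv(\mu,\nu)=\frac12\dtv(\bY_s,N)$. We obtain
\begin{equation*}
\tfrac12\,\dtv(\bY_s,N)^2\le\int U_s\,d\gamma\le4S^2 .
\end{equation*}
Finally, $\bY_s\to\bY$ as $s\to0$, and $\dtv$ is lower semicontinuous under convergence in law. Hence $\dtv(\bY,N)\le2\sqrt2\,S$. \qed

\subsection{Proof of Corollary \ref{c:fmt}}\label{pf:c}

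Choose $u_i=-DL^{-1}F_i$. Nourdin and Rosi\'nski \cite[proof of Theorem 4.3]{NR} show that, for a vector of multiple integrals with covariance matrix $\Sigma$,
\begin{equation*}
\EE\big[\hs{M_F-\Sigma}^2\big]\le\EE|\bF|^4-\EE|N_\Sigma|^4 ;
\end{equation*}
see also \cite[Section 2.2]{NPY}. Now apply Theorem \ref{t:main}. \qed

\appendix
\section{Proof of Lemma \ref{l:ibp}}\label{s:app}

Let $\chi:\RR^m\to[0,1]$ be smooth, compactly supported, radially non-increasing and equal to $1$ near the origin. Put $\chi_n(x):=\chi(x/n)$. Then $\chi_n\uparrow1$, while $\nabla\chi_n$ and
\begin{equation*}
\cL\chi_n(x)=n^{-2}(\Delta\chi)(x/n)-(x/n)\cdot(\nabla\chi)(x/n)
\end{equation*}
are bounded uniformly in $(n,x)$ and tend to $0$ pointwise.

\smallskip

i) The operator $\partial_i^*$ is the formal adjoint of $\partial_i$ in $L^2(\gamma)$, and $\partial_k\partial_i^*=\partial_i^*\partial_k+\mathbf 1_{\{i=k\}}$. For compactly supported $v$, it follows that
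\begin{equation*}
\int\Big(\sum_i\partial_i^*v_i\Big)^2d\gamma=\int\Big(|v|^2+\sum_{i,k}\partial_kv_i\,\partial_iv_k\Big)d\gamma\le\int\big(|v|^2+|\nabla v|^2\big)\,d\gamma .
\end{equation*}
For general $v$, we may assume that the right-hand side is finite. Apply the inequality to $\chi_nv$ and let $n\to\infty$, using Fatou's lemma on the left and dominated convergence on the right.

\smallskip

ii) Since $\cL=-\sum_i\partial_i^*\partial_i$ is symmetric and $\chi_n$ has compact support,
\begin{equation*}
\int_s^T\!\!\int\chi_n\,\cH w\,d\gamma\,dt=\int\chi_n\,(w_s-w_T)\,d\gamma+\int_s^T\!\!\int w\,\cL\chi_n\,d\gamma\,dt .
\end{equation*}
Let $n\to\infty$, using monotone convergence on the left and dominated convergence on the right. \qed

\end{document}
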